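\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\title{Locked Animals: Pach's Animal Problem Has a Negative Answer\\
in Every Dimension $d\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{animal} is a finite union of unit grid cubes in $\R^d$ that is
homeomorphic to a ball. Pach's animal problem asks whether every animal can be
built from a single cube by adding and removing one cube at a time, so that all
intermediate shapes are animals. The answer is positive in the plane, and the
problem has been open for every $d\ge3$.

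We prove that the answer is negative for every $d\ge4$, with no restriction on
the available space. Our counterexample is explicit and fits into a
$23\times23\times23\times4$ box. It contains a finite set of occupied and vacant
cells that lock each other, so that none of them can be the first to change.
As a consequence, there are animals with $N$ cubes of which $\Omega(N)$ can never
be removed, and the animals with at most $N$ cubes fall into $2^{\Theta(N)}$
mutually unreachable classes. The case $d=3$, for which the question was first
posed, remains open.
\end{abstract}

\section{Introduction}

Many geometric processes change a shape by one grid cell at a time. Particles
attach to a growing assembly, thinning algorithms delete voxels from an image,
and Markov chains sample random shapes by flipping cells. When the intermediate
shapes have to satisfy a constraint, the first thing one wants to know is which
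shapes can be reached at all.

A natural constraint is that the shape remains a topological ball. In 1988, Pach
asked whether every three-dimensional ball made of grid cubes can be reduced to
one cube under this constraint~\cite{orourke}. Removing cubes is not enough, as
there are balls in which no cube is removable. The difficulty lies in the
permission to add cubes. One can always put a cube on top of a topmost cube, so
no shape is ever stuck, and infinitely many shapes are reachable from any given
one. An obstruction has to survive all of them.

Becker et al.~\cite{tilt} study a different constraint, \emph{Tilt Assembly}, in
which tiles slide into place along straight lines. Their key idea is to run a
construction backwards and to watch only the \emph{convex} tiles, those that are
alone in some $2\times2$ square. Whether a hole-free polyomino can be built then
depends on how these tiles are blocked. Convex tiles also matter for animals,
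where they are the blockers. If a tile is alone in a square, filling
the opposite cell pinches the boundary, so that cell has to stay vacant. In the
same way, a convex tile of the complement keeps the opposite cell occupied.
Such a lock holds until another cell of the square changes, and the other cells
may be locked as well.

This leads to three questions.
(1)~Can finitely many locks protect each other?
(2)~Can such a system of locks be part of a ball?
(3)~Into how many classes do the animals then split?

\subsection{Our Contribution}

We answer all three questions for $d\ge4$, which settles the animal problem in
these dimensions; see Table~\ref{tab:results}. We do not settle the original
case $d=3$. The proofs need no computer, and all case checks can be followed in
Fig.~\ref{fig:pattern}.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Dimension} & \textbf{Is every animal constructible?} &
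\textbf{Classes with at most $N$ cubes}\\
\hline
$d=2$ & yes, see~\cite{ising} & $1$\\
\hline
$d=3$ & open; not within the bounding box~\cite{tancer} & open\\
\hline
$d=4$ & \textbf{no} (Sec.~\ref{sec:four}) & $2^{\Theta(N)}$ (Sec.~\ref{sec:count})\\
\hline
$d\ge5$ & \textbf{no} (Sec.~\ref{sec:high}) & $2^{\Theta(N)}$ (Sec.~\ref{sec:high})\\
\hline
\end{tabular}
\caption{The animal problem by dimension. The last two rows are new.}
\label{tab:results}
\end{table}

\subsection{Related Work}

Three-dimensional animals that cannot be reduced by removals alone go back to
Furch~\cite{furch} and Bing~\cite{bing}, and Shermer~\cite{shermer} found small
ones. Dumitrescu and Hilscher~\cite{dh} gave an animal that cannot be filled up
to its bounding box by additions alone. A technical report by
Nakamura~\cite{nakamura} claims a positive answer for $d=3$ by magnifying the
animal. Tancer~\cite{tancer} reports significant gaps in that argument and
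regards the problem as open. Baryshnikov and Onaran~\cite{ising} study a
topology-preserving Glauber dynamics on cubical sets. They prove a strong form
of the planar case, state the animal problem in dimension $d$, and record it as
unsolved for $d\ge3$.

The pinches behind our locks are the \emph{critical configurations} of digital
topology; see Latecki~\cite{latecki} and Boutry et al.~\cite{boutry}. The cubes
around one grid vertex correspond to the facets of a cross-polytope.
Hall~\cite{hall} found a partial shelling of a cross-polytope that cannot be
extended, and Chalopin et al.~\cite{ccmw} derived from it an ample class without
corners. This blocks changes in one direction, whereas we have to block
additions and removals together. For a different kind of local move, Gu and
Knauer~\cite{gk} recently showed that mutation graphs of oriented matroids can
be disconnected.

The closest earlier result is due to Tancer~\cite{tancer}, who constructs a
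three-dimensional animal that allows no move inside its bounding box. He expects
that animal to be reducible once the box may be left. He also suggests that a
counterexample might be obtained by using Nakamura's ``undilatable patterns''
of blocking voxels to keep the inside blocked, whatever happens outside. Our
construction achieves this kind of independence from the outside in dimension
four.

\section{Preliminaries}

\begin{description}
\item[Animal:]
A \emph{cell} is a point $p\in\Z^d$, and its \emph{cube} is
$p+[-\frac12,\frac12]^d$. For a finite set $P\subset\Z^d$, let $|P|$ be the union
of its cubes. The \emph{status} of a cell is \emph{occupied} if it belongs to
$P$, and \emph{vacant} otherwise. The set $P$ is an \emph{animal} if $|P|$ is
homeomorphic to the closed $d$-ball. Grid points at distance one are
\emph{neighbors}, and connectivity of sets of grid points refers to this
relation.

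\item[Move:]
A \emph{move} changes the status of one cell of an animal, such that the result
is again an animal. The cell may lie anywhere in $\Z^d$.

\item[Constructibility:]
An animal is \emph{constructible} if it can be reached from a single cube by a
sequence of moves. Moves are reversible, so this holds if and only if the animal
can be reduced to a single cube.

\item[Block:]
A \emph{$k$-block} is a product of $d$ sets of integers, of which $k$ have the
form $\{a,a+1\}$ and the others are singletons. Two of its cells are
\emph{opposite} if they differ in all $k$ directions. Each of these directions
splits the block, and any subset of it, into two \emph{halves}. We compare the
halves by translating one onto the other.

\item[Lock:]
Suppose that in a $k$-block with $k\ge2$ all cells have the same status, except
for exactly one \emph{odd} cell. Then the block \emph{locks} the cell opposite to
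the odd one. For $k=2$, the odd cell is a convex tile of $P$ or of its
complement in the sense of~\cite{tilt}.

\item[Piecewise-linear (PL) topology:]
We use two standard facts~\cite[Chapter~3]{rs}.
\textbf{(G)}~If two PL $n$-balls intersect in a PL $(n-1)$-ball that lies in the
boundary of both, then their union is a PL $n$-ball.
\textbf{(W)}~A collapsible compact PL manifold is a PL ball (Whitehead's
theorem).
\end{description}

\section{Constructibility of Four-Dimensional Animals}
\label{sec:four}

This section gives a negative answer to the following problem for $d=4$.

\begin{definition}[{\sc Animal Problem}]
The {\sc Animal Problem} in dimension $d$ asks whether every animal in $\Z^d$ is
constructible.
\end{definition}

\subsection{A Key Lemma}

We look at a construction in reverse and ask which cell of a given set can be
the first to change.

\begin{definition}[Core]
A \emph{core} of $P$ is a set $K$ of cells, occupied or vacant, such that every
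cell of $K$ is locked by a block contained in $K$.
\end{definition}

\begin{lemma}\label{lem:key}
If $K$ is a core of an animal $P\subset\Z^d$, then every animal reachable from
$P$ agrees with $P$ on $K$.
\end{lemma}

\begin{proof}
Suppose not, and consider the first move that changes a cell $p\in K$. Let $P'$
be the resulting animal. Let $B\subseteq K$ be a $k$-block that locks $p$ in $P$,
with odd cell $q$. No cell of $B$ has changed before this move. Hence, in $P'$
the opposite cells $p$ and $q$ have one status, and all other cells of $B$ have
the other.

Let $\xi$ be the barycenter of $B$. The cubes containing $\xi$ are exactly those
of $B$. Because $k\ge2$, the cells $p$ and $q$ are not neighbors, so near $\xi$
the boundary $Y$ of $|P'|$ is the union of the boundaries of their two cubes.
Thus, $Y$ locally consists of two copies of $\R^{k-1}\times\R^{d-k}$ glued along
$\{0\}\times\R^{d-k}$, and
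\[
H_{d-1}(Y,Y\setminus\{\xi\})\cong\widetilde H_{k-2}(S^{k-2}\sqcup S^{k-2}).
\]
This group has rank at least two. However, the boundary of a $d$-ball in $\R^d$
is a $(d-1)$-sphere, for which the rank is one.
\end{proof}

It therefore suffices to find a core with at least two occupied cells and to
extend it to an animal.

\subsection{A Finite Core}

Our core lies in the two \emph{layers} $\Z^3\times\{0\}$ and $\Z^3\times\{1\}$,
so we can describe it in three dimensions. A \emph{site} is a point $s\in\Z^3$
and stands for the two cells $(s;0)$ and $(s;1)$. It is \emph{full} if both are
occupied, \emph{empty} if both are vacant, and of \emph{type $t$} if only $(s;t)$
is occupied. A \emph{pattern} assigns one of these four states to every site.

We specify sites in the octant $x,y,z\ge0$ and extend to $\Z^3$ by the
\emph{mirror rule}: reflecting in a coordinate plane exchanges the two layers.
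So a reflection preserves full and empty sites and exchanges types $0$ and $1$.
This is consistent because all our sites on coordinate planes are full or empty.
We also use the rotation $\rho(x,y,z)=(z,x,y)$. The \emph{copies} of a set of
sites are its images under the group generated by $\rho$ and the reflections.

A \emph{frame} is given by a site $c$ with positive odd coordinates, a layer
$t\in\{0,1\}$, and a handedness. The local coordinates $[i,j,k]$ denote the site
$c+(i,j,k)$ in a right-handed frame and $c+(j,i,k)$ in a left-handed frame. The
frame consists of the following sites, together with those obtained by shifting
the local coordinates cyclically.

\begin{description}
\item[Hub:] The eight sites with local coordinates in $\{0,1\}^3$. The site
$c=[0,0,0]$ is empty, and the other seven have type $t$. We call $[1,1,1]$ the
\emph{tip}.
\item[Collar:] The empty sites $[-1,0,0]$ and $[-1,1,0]$.
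\item[Arm:] For $m=0,1,2,\dots$, until the coordinate plane is reached,
\emph{rung} $m$ consists of two sites with the following states.
\[
\begin{array}{l|cccc}
m \bmod 4 & 0 & 1 & 2 & 3\\ \hline
\text{first site } [-m,0,1] & \text{type } t & \text{full} & \text{type } 1-t & \text{empty}\\
\text{second site } [-m,1,1] & \text{type } t & \text{empty} & \text{type } 1-t & \text{full}
\end{array}
\]
\end{description}

Rung $0$ is part of the hub. The rung on the coordinate plane has an odd index
$\ell$, so the mirror image of rung $\ell-1$ has exactly the states that the
table prescribes for rung $\ell+1$. After mirroring, a frame runs along the
twelve edges of a box and has a hub at each corner.

We use six frames, namely
\[
I:\ c=(3,7,1),\ t=1,\ \text{right-handed},
\qquad
O:\ c=(5,9,1),\ t=0,\ \text{left-handed},
\]
and their images under $\rho$ and $\rho^2$. The frames $I$ and $O$ form a flat
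double ring, and the three double rings pass through each other like Borromean
rings. No site belongs to two frames; see Fig.~\ref{fig:pattern}.

\begin{figure}[t]
\begin{verbatim}
                      z = 0                          z = 1
      y = 10  + . . . . e e . . . .          F 0 e 1 F 0 0 . . . .
           9  + . . . . e F + + + +          . . . . e e 0 . . . .
           8  + + + F e . . . . . .          + . e 1 1 e e . . . .
           7  + . . e e . . . . . .          . . e e 1 . . . . . .
           6  + . e . + . . . . . .          . . 0 e F . . . . . .
           5  + . F . + . . . . . .          . . 0 . 0 . . . . . .
           4  + e F . + . . . . . .          + 0 0 . e . . . . . .
           3  + . + . + . . . . . .          . . . . 1 . . . . . .
           2  + . + . + . . e F . e          + . . . F . . 0 0 . 0
           1  . . + . + . . . + . F          . . . . 0 . . . . . 0
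           0  . . + + + + + + + + +          . . . . e . . . + . .
          x = 0 1 2 3 4 5 6 7 8 9 10         0 1 2 3 4 5 6 7 8 9 10

                      z = 2                          z = 3
      y = 10  e 0 F 1 e 0 0 + . . .          . . . . . . . . . . .
           9  . . . . e 0 0 + . . .          . . . . . . . . . . .
           8  F 0 e 1 1 F e + . . .          . . . . . + . . . . .
           7  e 0 F 1 1 1 1 + . . .          . . + . . . . . . . .
           6  . . F e e e F + . . .          . . 1 . . . . . . . .
           5  . . e . 0 0 0 + . . .          . . 1 . . . . . . . .
           4  + F e . F F e + . . .          + 1 1 . + . . . . . .
           3  . . . . 1 1 1 + . . .          . . . . . . . . . . .
           2  + . . . e e F F e . F          + . . . . . e 1 1 . 1
           1  . . . . 0 0 0 e e . e          . . . . . . e e 1 . 1
           0  + + + + F F e . + . .          + . . . . . . e F . .
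          x = 0 1 2 3 4 5 6 7 8 9 10         0 1 2 3 4 5 6 7 8 9 10
\end{verbatim}
\caption{The pattern for $0\le x,y\le10$ and $0\le z\le3$. Frame sites are marked
\texttt{F} (full), \texttt{e} (empty), \texttt{0} or \texttt{1} (their type).
Sites marked \texttt{+} are filled in Section~\ref{sec:ball}, and dots stay
empty. Every site of $\{0,\dots,10\}^3$ outside the full box $\{4,\dots,10\}^3$
is mapped into this figure by a power of $\rho$.}
\label{fig:pattern}
\end{figure}

Let $K$ consist of both cells of every frame site other than the tips. A frame
with $c=(c_1,c_2,c_3)$ contributes $48+8\sum_i(2c_i-1)$ occupied cells, so $K$
has $3\cdot(200+264)=1392$ of them.

\begin{lemma}\label{lem:core}
The set $K$ is a core of every $P\subset\Z^4$ that agrees with the six frames.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the cells of $I$ and $O$ in the octant. We
distinguish three kinds of cells.
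\begin{description}
\item[Cells of a rung $m\ge1$.]
Number the four cells of each rung cyclically, modulo $4$. Cells $0$ and $1$ are
the second and the first site in layer $t$. Cells $2$ and $3$ are the first and
the second site in layer $1-t$. In rung $m$, exactly the cells $m$ and $m+1$ are
occupied.

The cells $m,m+1$ of rungs $m-1$ and $m$ form a $2$-block. Its only vacant cell
is cell $m+1$ of rung $m-1$, so it locks cell $m$ of rung $m$. The other four
cells of these two rungs form a $2$-block whose only occupied cell is cell $m+3$
of rung $m-1$, so it locks cell $m+2$ of rung $m$. The corresponding two blocks
between rungs $m$ and $m+1$ have the odd cells $m$ and $m+2$ of rung $m+1$. They
lock cells $m+1$ and $m+3$ of rung $m$.

\item[Cells of the hub and the collar, except $(c;t)$.]
Put $a=[0,0,1]$, $b=[0,1,1]$ and $g=[0,1,0]$. Let $c',a',b',g'$ arise from
$c,a,b,g$ by changing the first local coordinate to $-1$. For each of these eight
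sites $s$, write $s$ for the cell $(s;t)$ and $\bar s$ for the cell $(s;1-t)$.
All sixteen cells lie in $K$, and the occupied ones are
\begin{equation}\label{eq:path}
g,\quad b,\quad a,\quad a',\quad \bar a'.
\end{equation}
This gives the following locks.
\[
\begin{array}{c|c|c}
\text{locked cell} & \text{block} & \text{odd cell}\\ \hline
a & \{a,b,a',b'\} & b'\\
b & \{c,a,b,g\} & c\\
g' & \{c',a',b',g'\} & a'\\
c' & \{c,g,c',g'\} & g\\
\bar c' & \{c,g,c',g',\bar c,\bar g,\bar c',\bar g'\} & g\\
\bar c,\ \bar b,\ \bar g,\ \bar g' &
\text{smallest block containing the cell and } \bar a' & \bar a'
\end{array}
\]
The blocks in the last row have dimensions $2,2,3,2$. Cyclic shifts of the local
coordinates preserve the hub, the collar and the rungs with $m=1$. The sites $a$
and $g$ are shifts of each other, so $g$ and $\bar a$ are locked as well. Every
other cell of this kind is a shift of one that we have covered.

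\item[The cell $(c;t)$.]
Here we need a second frame. Let $w=c-(1,1,0)$. For $O$, the site $w=(4,8,1)$
lies in the hub of $I$ and is not its tip. For $I$, the site $w=(2,6,1)$ lies on
an arm of $\rho O$. In both cases $w$ has type $1-t$. The site $c$ and the collar
sites $c-(1,0,0)$ and $c-(0,1,0)$ are empty. The eight cells of these four sites
form a $3$-block in $K$ whose only occupied cell is $(w;1-t)$. This block locks
$(c;t)$.\qedhere
\end{description}
\end{proof}

\subsection{From the Core to a Ball}
\label{sec:ball}

The frames contain many cycles, which we have to remove without touching $K$.
We do so by placing the pattern between two solid plates and joining its full
sites to a three-dimensional ball. We begin with a local test for being a
manifold.

\begin{definition}[Nested set]
Both subsets of a $0$-block are \emph{nested}. A subset of a larger block is
\emph{nested} if, for some direction, its two halves are nested and one of them
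contains the other.
\end{definition}

The following properties are immediate by induction on the dimension. Nested
sets are connected or empty. The empty set is nested, and so is the complement
of a nested set. The restriction of a nested set to a sub-block is nested, and a
nested subset of a sub-block is nested in the whole block.

Call a cell of $S$ a \emph{spur} if, for some direction, it is the only cell of
$S$ in its half and its neighbor in the other half belongs to $S$. If deleting a
spur leaves a nested set, then $S$ is nested. In particular, a path that uses
each direction at most once is nested.

\begin{lemma}\label{lem:manifold}
If a finite set $P\subset\Z^d$ meets every $d$-block in a nested set, then $|P|$
is a PL $d$-manifold with boundary.
\end{lemma}

\begin{proof}
The cells of a $k$-block correspond to the facets of the $k$-dimensional
cross-polytope. For a subset $S$, let $\Lambda(S)$ be the union of the
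corresponding facets. The link of a vertex of $|P|$ is $\Lambda(P\cap B)$, where
$B$ is the $d$-block around that vertex. For a whole block, $\Lambda$ is a
sphere. It remains to show that $\Lambda(S)$ is a PL $(k-1)$-ball for every
nested proper subset $S\ne\emptyset$.

This is clear for $k=1$. For $k\ge2$, let $S_1\subseteq S_0$ be the two nested
halves. Then $\Lambda(S)$ is the union of a cone over $\Lambda(S_0)$ and, if
$S_1\neq\emptyset$, a cone over $\Lambda(S_1)$ with a different apex. By
induction, $\Lambda(S_0)$ is a $(k-2)$-ball or a $(k-2)$-sphere, so the first
cone is a ball. As $S$ is proper, so is $S_1$. If $S_1\neq\emptyset$, the second
cone is therefore a ball that meets the first in the $(k-2)$-ball $\Lambda(S_1)$,
and (G) applies.
\end{proof}

A \emph{window} is a $2\times2\times2$ block of sites. Its sixteen cells form a
$4$-block. We call a pattern \emph{sound} if the occupied cells of every window
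form a nested set.

\begin{lemma}\label{lem:plates}
Consider a sound pattern whose non-empty sites lie in a box $Q\subset\Z^3$, and
let $F$ be its set of full sites. If $|F|\subset\R^3$ is a PL $3$-ball, then the
occupied cells of the pattern together with the plates $Q\times\{-1\}$ and
$Q\times\{2\}$ form a PL $4$-ball.
\end{lemma}

\begin{proof}
Call this set of cells $A$. Consider a $4$-block that meets a plate. The half of
$A$ in the plate is a whole sub-block, and it contains the other half, which is
nested. Every other $4$-block meets $A$ in a nested set by soundness. So $|A|$ is
a PL manifold by Lemma~\ref{lem:manifold}.

For $t\in\{0,1\}$, let $H_t\subset\R^3$ be the union of the cubes of the sites
that are occupied in layer $t$. We claim that $H_0\cap H_1=|F|$. The sites whose
cubes contain a given point of $H_0\cap H_1$ form a block. The occupied cells of
these sites form a nested, hence connected, set that meets both layers. Thus, one
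of the sites is full, which proves the claim.

Now go through the faces $\tau$ of the cubical complex $H_0$ that are not
contained in $|F|$, in order of decreasing dimension. By the claim, $\tau$ is not
a face of $H_1$. When its turn comes, $\tau\times\{\frac12\}$ is therefore a free
face of $\tau\times[-\frac12,\frac12]$, and we collapse this pair. We treat $H_1$
symmetrically. What remains is
\[
\bigl(|Q|\times[-\tfrac32,-\tfrac12]\bigr)\ \cup\
\bigl(|F|\times[-\tfrac12,\tfrac32]\bigr)\ \cup\
\bigl(|Q|\times[\tfrac32,\tfrac52]\bigr),
\]
which is a PL ball by (G). Hence, $|A|$ is collapsible, and it is a ball by (W).
\end{proof}

We now complete the frames to a pattern $\sigma$ in $Q=\{-11,\dots,11\}^3$. We
write $a..b$ for a range of integers. The following sites become full.
\begin{description}
\item[Rails:] All copies of $(4,\,0..6,\,0)$ and $(7,\,3..10,\,2)$.
\item[Corner boxes:] All copies of $\{4,\dots,10\}^3$.
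\item[Connectors:] All copies of the following sites. The order and the axes are
used in the next proof.
\[
\begin{array}{l|c}
\text{sites} & \text{axis}\\ \hline
(10,0,0) & y\\
(9,0,0),\ (8,0,0),\ (7,0,0),\ (6,0,0),\ (5,0,0),\ (3,0,0),\ (2,0,0) & x\\
(2,1,0),\ (2,2,0),\ (2,3,0),\ (8,1,0) & y\\
(1,8,0),\ (2,8,0),\ (7,9,0),\ (8,9,0),\ (9,9,0),\ (10,9,0) & x\\
(4,4,3),\ (5,8,3) & z
\end{array}
\]
\item[Shell:] All sites with $\max(|x|,|y|,|z|)=11$, except for the single site
$(11,5,0)$.
\end{description}
All remaining sites outside the frames are empty. None of the new full sites
belongs to a frame, as Fig.~\ref{fig:pattern} shows.

\begin{lemma}\label{lem:sound}
The pattern $\sigma$ is sound.
\end{lemma}

\begin{proof}
We build $\sigma$ in stages and show that it is sound after each of them. Every
window lies in a closed octant. Until the shell is added, symmetry allows us to
work in $x,y,z\ge0$ and up to $\rho$.
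\begin{description}
\item[One frame.]
Outside the hub, one arm has first local coordinate at most $-1$, while the next
arm, with sites $[1,-m,\cdot\,]$, has first local coordinate $1$. By cyclic
symmetry, no window meets two arms outside the hub. So we may assume that the
non-empty sites of a window lie in the column $\Z\times\{0,1\}^2$ of local
coordinates, and it suffices to check the windows of this column. In the hub, the
occupied cells form a $3$-block with one cell missing. In the next window they
form the path~\eqref{eq:path}, which uses four different directions. In every
later window they form a path that uses three different directions.

\item[Contacts between $I$ and $O$.]
A window with non-empty sites of both frames has $x\in\{4,5\}$, and the non-empty
sites of $O$ in it have the form $(5,y,2)$. For $y\le7$, the sites $(5,y,2)$ and
$(4,y,2)$ have the same state. So in the windows with $y\le 7$, the half $x=4$
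contains the half $x=5$. For $y\in\{7,8\}$ the same holds after deleting the spur
$(5,8,2;0)$. For $y\in\{8,9\}$, the occupied cells form a subpath of
\[
(4,8,1;1),\ (4,8,2;1),\ (5,8,2;1),\ (5,8,2;0),\ (5,9,2;0),
\]
which uses four different directions.

\item[Contacts between double rings.]
It suffices to consider $D=I\cup O$ and $\rho D$. The non-empty sites of $D$ have
$z\le2$, and those with $x\le3$ have $y\ge7$. The non-empty sites of $\rho D$
have $x\le2$, and those with $z\le3$ have $y\le6$. A window with non-empty sites
of both therefore contains one of $(1..3,\,7,\,2)$ and one of $(2,\,6,\,1..3)$.
So it is one of the four windows that contain the full sites $(2,6,2)$ and
$(2,7,2)$. Its occupied cells are the $2$-block formed by these two sites, one
spur in direction $x$, and one spur in direction $z$.

\item[Rails.]
No window meets two rails. In a window that meets $(4,\,0..6,\,0)$, all non-empty
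sites have $x=4$. The half $z=0$ is a sub-block. It contains the half $z=1$ after
deleting the spur $(4,7,1;1)$, if present.

In a window that meets $(7,\,3..10,\,2)$, the half $z=2$ is nested, because its
part with $x=7$ is a sub-block that contains its other part. The only possible
non-empty sites with $z\ne2$ are $(6,\,9..10,\,1)$, $(7..8,\,2,\,1)$ and
$(7..8,\,2,\,3)$. A cell with $x=8$ among them is a spur. After deleting it, the
half $z=2$ contains the other half.

\item[Corner boxes.]
All earlier non-empty sites have a coordinate that is at most $2$, so they share
no window with $\{4,\dots,10\}^3$. The box itself meets windows in sub-blocks.

\item[Connectors.]
We fill these sites in the listed order, each with all its copies. For a
connector $s$, cut the $3\times3\times3$ box around $s$ into three slices
perpendicular to its axis. Two facts can be read off Fig.~\ref{fig:pattern} for
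the moment at which $s$ is filled. First, all other sites of the middle slice are
empty. Second, each outer slice is entirely empty or has a full center. In every
window containing $s$, one half therefore consists of the two cells of $s$. The
other half is unchanged, and it is empty or contains the first.

\item[Shell.]
Sites outside $Q$ are empty, so it suffices to consider blocks of sites inside
$Q$. Suppose that such a block meets the shell and avoids $(11,5,0)$. Either it
is entirely full, or one of its halves is entirely full and the other half is
nested by induction on the dimension. Finally, the sites $(10,\,4..6,\,-1..1)$
are empty. So the non-empty sites of a window containing $(11,5,0)$ are three
full sites of a $2\times2$ square, which gives a nested set.\qedhere
\end{description}
\end{proof}

To see that the full sites form a ball, we take them apart greedily and then
reverse the sequence.

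\begin{lemma}\label{lem:full}
If $F$ is the set of full sites of $\sigma$, then $|F|$ is a PL $3$-ball.
\end{lemma}

\begin{proof}
We first show by induction that $F$ meets every block of sites in a nested set.
The occupied cells of these sites are nested by Lemma~\ref{lem:sound}. If the
direction witnessing this is the fourth one, then the full sites correspond to
the smaller half. Otherwise, the containment between the halves carries over to
their full sites, and induction applies. In particular, $F$ is connected within
every block that it meets.

Call a full site a \emph{leaf} if it has exactly one full neighbor. Deleting a
leaf preserves connectivity within every block. Suppose the cube of a leaf $s$
touches the cube of another full site $s'$. Then the neighbor of $s$ lies in the
smallest block containing $s$ and $s'$. Hence, the cube of $s$ meets the union of
the other cubes exactly in the square that it shares with its neighbor. By (G),
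it suffices to reach a ball by repeatedly deleting leaves.

By Fig.~\ref{fig:pattern}, the components of $F$ outside the shell and the corner
boxes are the copies of the following trees.
\begin{enumerate}
\item The path $(2..10,\,0,\,0)$ with the five crossbars
\[
(2,\,-5..5,\,0),\quad (4,\,-6..6,\,0),\quad (8,\,-2..2,\,0),\quad
(8,\,0,\,-3..3),\quad (10,\,-1..1,\,0)
\]
and the eight leaves $(4,\pm2,\pm1)$ and $(4,\pm6,\pm1)$.
\item The path $(7,\,2..10,\,2)$ with the leaves $(6,2,2)$ and $(6,6,2)$; the
path $(6..10,\,9,\,0)$; the single site $(4,10,1)$; and the single site
$(2,10,2)$.
\item The path $(5,4,2),(4,4,2),(4,4,3)$; and the path $(5,8,2),(5,8,3)$.
\end{enumerate}
A tree of the second or third kind has exactly one adjacency to the rest of $F$,
namely to the shell or to a corner box, so it can be deleted leaf by leaf. A tree
of the first kind is adjacent to the rest of $F$ only along its last crossbar,
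and it can be deleted down to that crossbar.

We are left with the shell, eight corner boxes and six crossbars. The shell is a
thickened sphere with one hole, that is, a thickened disk, and hence a PL ball.
The other fourteen pieces are pairwise disjoint boxes, and each meets the shell
in a disk. By (G), the union is a ball.
\end{proof}

\begin{theorem}\label{th:four}
There is an animal $A\subset\{-11,\dots,11\}^3\times\{-1,\dots,2\}$ with $1392$
cubes that belong to every animal reachable from $A$. In particular, $A$ is not
constructible.
\end{theorem}

\begin{proof}
Let $A$ consist of the occupied cells of $\sigma$ and the two plates
$Q\times\{-1,2\}$. By Lemmas~\ref{lem:plates}, \ref{lem:sound}
and~\ref{lem:full}, $|A|$ is a PL ball. By Lemma~\ref{lem:core}, $K$ is a core of
$A$. By Lemma~\ref{lem:key}, its $1392$ occupied cells stay occupied under every
sequence of moves.
\end{proof}

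\section{Quantitative Variants in 4D}
\label{sec:count}

Once some animals are not constructible, one may ask how far an animal can be
reduced, and how many starting shapes are needed to construct all animals of a
given size. We put two animals into the same \emph{class} if a translate of one
is reachable from the other.

\begin{theorem}\label{th:count}
There are animals in $\Z^4$ with at most $N$ cubes, of which $\Omega(N)$ can never
be removed. The number of classes that contain an animal with at most $N$ cubes
is $2^{\Theta(N)}$.
\end{theorem}

\begin{proof}
Let $e=(1,0,0,0)$. For $w\in\{0,1\}^n$, let $A_w$ consist of the translates
$A+(25i+w_i)e$ for $i=1,\dots,n$ and the base
\[
\{14,\dots,25n+12\}\times\{-11,\dots,11\}^2\times\{-2\}.
\]
The translates are pairwise disjoint balls, and each meets the base in a
three-dimensional box. By (G), $A_w$ is an animal. It has at most $\gamma n$
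cubes for a constant $\gamma$, and we choose $n=\lfloor N/\gamma\rfloor$. The
translates of $K$ form a core with $1392n$ occupied cells, which proves the first
statement.

Fix one of these animals, $X$, and suppose that $A_w+v$ is reachable from $X$. By
Lemma~\ref{lem:key}, $X$ agrees with $A_w+v$ on the core of the latter. The cell
$p=(4,10,1;0)$ of $K$ is occupied in $A$, and the cell $p-e$ of $K$ is vacant.
Hence, $p+25ie+v\in X$ if and only if $w_i=0$, so $v$ determines $w$. Moreover,
$p+(25+w_1)e+v\in X$, which leaves at most $2\gamma n$ possibilities for $v$.
Thus, the animals $A_w$ lie in at least $2^n/(2\gamma n)$ classes.

For the upper bound, an animal with at most $N$ cubes is determined up to
translation by a walk of fewer than $2N$ steps around a spanning tree. There are
only $2^{O(N)}$ such walks.
\end{proof}

\section{Higher-Dimensional Shapes}
\label{sec:high}

Additional dimensions offer more room for moves, but they do not open any lock.

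\begin{theorem}\label{th:high}
For every fixed $d\ge4$, the {\sc Animal Problem} has a negative answer, and both
statements of Theorem~\ref{th:count} hold in $\Z^d$.
\end{theorem}

\begin{proof}
Let $P\subset\Z^4$ be an animal with core $C$. The cubes of $P\times\{0\}^{d-4}$
form the ball $|P|\times[-\frac12,\frac12]^{d-4}$. A locking $k$-block of $\Z^4$
remains a locking $k$-block of $\Z^d$, so $C\times\{0\}^{d-4}$ is a core.
Lemma~\ref{lem:key} holds in every dimension. Applying it to $A$ and to the
animals $A_w$, the proofs of Theorems~\ref{th:four} and~\ref{th:count} carry
over.
\end{proof}

The obstruction also survives a weaker constraint on the intermediate shapes.
Baryshnikov and Onaran~\cite{ising} call $P$ a \emph{clump} if $|P|$ is
contractible and, at each boundary point $\xi$, all sufficiently small balls
around $\xi$ meet $|P|\setminus\{\xi\}$ in a contractible set. Their dynamics
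moves between clumps by adding or removing single cubes, and they prove that its
state space is connected for $d=2$.

\begin{corollary}
For every $d\ge4$, the clumps in $\Z^d$ are not connected under additions and
removals of single cubes.
\end{corollary}

\begin{proof}
The set $A\times\{0\}^{d-4}$ forms a PL ball and is therefore a clump. Consider
the first change of a cell of its core, and let $k$ and $\xi$ be as in the proof
of Lemma~\ref{lem:key}. Afterwards $\xi$ is a boundary point. If the two opposite
cells are occupied, its punctured neighborhood in the shape is homotopy
equivalent to the $(d-k)$-fold suspension of $S^0$. If they are vacant, it is
homotopy equivalent to the $(d-k)$-fold suspension of $S^{k-2}$. Both are
spheres, so the new shape is not a clump.
\end{proof}

\section{Conclusion/Future Work}

We have shown that from dimension four on, finitely many convex corners of an
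animal and of its complement can hold each other in place forever. The main
remaining question is Pach's original one. Is every three-dimensional animal
constructible?

Lemma~\ref{lem:key} holds for $d=3$, and an arm uses only three directions.
However, we need the fourth direction twice: at the hubs, where arms end, and for
the plates that turn the frames into a ball. Is there a non-empty finite core in
a three-dimensional shape whose boundary is a surface? If so, can the surface be
a sphere? Two positive answers would refute the three-dimensional case.

We have not tried to minimize our example. How small can a non-constructible
animal be? And how hard is it to decide whether a given animal is constructible?
Because moves may use unbounded space, we do not even know whether this is
decidable for $d=4$.

\end{document}
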